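\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A greedy construction of linear-size $\ell_1$ sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Reis and Rothvoss on
$\ell_1$ sparsifiers, with an explicit constant: given $A\in\setR^{m\times n}$
and $0<\eps\le1$, some nonnegative diagonal matrix $D$ with at most
$\lceil 40n/\eps^2\rceil$ nonzero entries satisfies
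\[
 (1-\eps)\|Ax\|_1\le\|DAx\|_1\le(1+\eps)\|Ax\|_1\quad\forall x\in\setR^n.
\]
The rows are picked one at a time according to a potential function.
The analysis needs only one-variable calculus and Fubini's theorem.
\end{abstract}

\section{Introduction}

Let $A\in\setR^{m\times n}$ be a matrix with rows $a_1,\ldots,a_m$. An
\emph{$\ell_1$ sparsifier} of $A$ is a small set of rescaled rows that
reproduces $\|Ax\|_1$ up to a factor $1\pm\eps$, simultaneously for all $x$.
How many rows does it need?

The question can be asked in the language of convex bodies. For
$w\in\setR^m_{\ge0}$, the \emph{zonotope} $Z_w:=\sum_{i=1}^m w_i[-a_i,a_i]$ has
support function $x\mapsto\sum_i w_i|\ip{a_i}{x}|$. So we are looking for a
sparse $w$ for which $Z_w$ is close to $Z:=Z_{\mathbf 1}$. After work of
Schechtman~\cite{Sch87} and of Bourgain, Lindenstrauss and Milman~\cite{BLM89},
Talagrand~\cite{Tal90} reached $O(\frac{n}{\eps^2}\log n)$ segments by random
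sampling. For the $\ell_2$-norm, Batson, Spielman and Srivastava~\cite{BSS12}
obtained $O(\frac n{\eps^2})$ rows by a greedy process controlled by two barrier
functions.

The logarithm for $\ell_1$ was removed in 2026 by Reis and
Rothvoss~\cite{RR26}, which settled a problem from~\cite{Sch87}. Their bound
$O(\frac n{\eps^2})$ matches the lower bound for cut sparsifiers~\cite{AKW14}
when $\eps>1/\sqrt n$. Their proof has three stages. Hypercontractivity, applied
to the volume of a Minkowski difference, shows that the convex set $K$ of weight
changes obeying the upper bound has large coordinate sections. An argument based
on the Milman--Pajor inequality, Brunn's principle and a dyadic decomposition
then shows that $K\cap-K$ is large. Finally, a partial coloring theorem is
applied repeatedly to shrink the support.

This method has since been adapted to abelian Cayley graphs~\cite{BKMT26} and to
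$\ell_p$ with $1<p<2$~\cite{DK26a}. Dai and Kosov~\cite{DK26b} also found a
different route to linear size, through a selector theorem of
Marcus--Spielman--Srivastava type and the Lov\'asz local lemma. It covers all
$0<p\le2$, and for $p=1$ it gives $O(\frac n{\eps^2}\log^3\frac2\eps)$ rows.

\subsection{Our contribution}

We reprove the main theorem of~\cite{RR26} without any of the tools just listed.

\begin{theorem}\label{thm:main}
Let $A\in\setR^{m\times n}$ and $0<\eps\le1$. Then some diagonal matrix
$D\in\setR_{\ge0}^{m\times m}$ with at most $\lceil 40n/\eps^2\rceil$ nonzero
entries satisfies
\[
 (1-\eps)\|Ax\|_1\le\|DAx\|_1\le(1+\eps)\|Ax\|_1\quad\forall x\in\setR^n.
\]
\end{theorem}

The versions for zonotopes and for Banach spaces, also due to~\cite{RR26},
follow at once.

\begin{corollary}\label{cor:zonotope}
Let $0<\eps\le1$. Every zonotope $Z=\sum_i[-a_i,a_i]\subseteq\setR^n$ satisfies
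$(1-\eps)Z\subseteq Z'\subseteq(1+\eps)Z$ for a sum $Z'$ of at most
$\lceil 40n/\eps^2\rceil$ segments.
\end{corollary}

\begin{corollary}\label{cor:banach}
Let $0<\eps\le1$. Every $n$-dimensional subspace of $\ell_1$ is within
Banach--Mazur distance $1+\eps$ of a subspace of $\ell_1^N$, where
$N=O(\frac n{\eps^2})$.
\end{corollary}

As in~\cite{RR26}, the construction is not known to run in polynomial time.

\subsection{Overview}

Let $\ell$ and $u$ be the minimum and the maximum of
$\sum_i w_i|\ip{a_i}{x}|$ over all $x$ with $\|Ax\|_1=1$. We want a sparse
$w\ge0$ with $\ell\approx u$. We define a potential $\Phi(w)>0$ for \emph{all}
$w\in\setR^m$, negative entries included, and prove two facts about it.
\begin{enumerate}
\item[(I)] For each $w$ there is a probability vector $p(w)$ so that
 $\Phi(w+te_i)\ge(1+tp_i(w))\Phi(w)$ for all $i$ and all $t\in\setR$.
\item[(II)] $\Phi(w)\le 3^n e^{(2\ell+u)/3}\,\Phi(\mathbf 0)$.
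\end{enumerate}
Since $p(w)$ and $p(-w)$ have the same sum, some row has $p_i(w)\ge p_i(-w)$.
By (I), a suitable increase of its weight multiplies $\Phi(w)$ by at least
$1+\delta$ and $\Phi(-w)$ by at least $1-\delta$. After $N$ such steps we apply
(II) to $w$ and to $-w$, and find that $\ell$ and $u$ both equal
$N\delta\pm O(N\delta^2+n)$. Taking $\delta\approx\eps$ and
$N\approx n/\eps^2$ finishes the proof.

Several ideas are borrowed. The greedy scheme, in which averaging finds a row
that suits two potentials at once, is that of~\cite{BSS12}. The view of such a
potential as a smoothed maximum is from~\cite{ALO15}. From~\cite{RR26} we take
the idea of measuring slack by the volume of the Minkowski difference
$K\ominus L=\{y:y+L\subseteq K\}$, and of analyzing it on lines parallel to
$a_i$. Indeed, for $w\ge0$ our potential satisfies
\[
 \Phi(-w)=\int_0^\infty e^{-r}\,\Vol_n(rZ\ominus Z_w)\,dr,
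\]
although we will not use this formula. The numbers $p_i(w)$ are directional
total variations of a log-concave density. Such quantities appear in the work of
Guo, Fang and Lu on vector balancing~\cite{GFL26}, and they are integrals
against a moment measure in the sense of~\cite{CK15}. What we add is the
potential $\Phi$, whose exponential weighting forces $\sum_ip_i(w)=1$, and the
observation that (I) and (II) suffice.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Normalization.}
Theorem~\ref{thm:main} is trivial for $A=0$, and it depends only on the column
space of $A$. Deleting dependent columns and zero rows, we may assume that $A$
has rank $n\ge1$ and that every $a_i$ is nonzero. For $w\in\setR^m$ we write
\[
 h_w(x):=\sum_{i=1}^m w_i|\ip{a_i}{x}|
 \qquad\text{and}\qquad
 S:=\{x\in\setR^n:\|Ax\|_1=1\}.
\]
The set $S$ is the unit sphere of a norm, so it is compact and symmetric.
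Prescribing the signs of all $\ip{a_i}{x}$ covers $S$ by finitely many
polytopes, on each of which $h_w$ is linear. Let $V\subseteq S$ be the finite
set of their vertices.

\paragraph{Functions of one variable.}
Let $\psi:\setR\to\setR$ be convex and piecewise linear with $\psi(s)\to\infty$
as $|s|\to\infty$. Then $f:=e^{-\psi}$ rises monotonically from $0$ to its
maximum $M$ and then falls monotonically to $0$. Hence for $0<r<M$ the set
$\{f\ge r\}$ is an interval $[\alpha_r,\beta_r]$, and
\begin{equation}\label{eq:onevar}
 \int_\setR f(s)\,ds=\int_0^M(\beta_r-\alpha_r)\,dr,
 \qquad
 \int_\setR|f'(s)|\,ds=2M.
\end{equation}

\section{The potential function}

\begin{definition}
For $w\in\setR^m$ and $y\in\setR^n$, let
\[
 \varphi_w(y):=\max_{x\in S}\big(\ip{x}{y}-h_w(x)\big)
 \qquad\text{and}\qquad
 \Phi(w):=\int_{\setR^n}e^{-\varphi_w(y)}\,dy.
\]
\end{definition}

The function $\varphi_{\mathbf 0}$ is a norm, and
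$|\varphi_w-\varphi_{\mathbf 0}|\le\max_S|h_w|$. So $\varphi_w$ grows linearly
at infinity and $0<\Phi(w)<\infty$. The maximum defining $\varphi_w(y)$ is
always attained in $V$. Thus $\varphi_w$ is a maximum of finitely many affine
functions whose gradients lie in $S$. In particular it is convex and piecewise
linear, and
\begin{equation}\label{eq:gradient}
 \nabla\varphi_w(y)\in S\quad\text{for all $y$ outside finitely many hyperplanes.}
\end{equation}

\subsection{Changing a single weight}

We begin with property (I). Note that $t$ may have either sign.

\begin{lemma}\label{lem:step}
For every $w\in\setR^m$ there are numbers $p_1(w),\ldots,p_m(w)>0$ with sum $1$
so that
\[
 \Phi(w+te_i)\ge\big(1+t\,p_i(w)\big)\,\Phi(w)
 \qquad\forall i\in[m],\ \forall t\in\setR.
\]
\end{lemma}

\begin{proof}
We choose
\[
 p_i(w):=\frac1{\Phi(w)}\int_{\setR^n}
   |\ip{a_i}{\nabla\varphi_w(y)}|\,e^{-\varphi_w(y)}\,dy.
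\]
By \eqref{eq:gradient} we have $\sum_i|\ip{a_i}{\nabla\varphi_w(y)}|=1$ almost
everywhere, and so $\sum_ip_i(w)=1$.

Now fix $i$ and $t$. For $z\in a_i^\perp$, we compare the old and the new
integrand on the line $z+\setR a_i$, that is,
\[
 f(s):=e^{-\varphi_w(z+sa_i)}
 \qquad\text{and}\qquad
 g(s):=e^{-\varphi_{w+te_i}(z+sa_i)}.
\]
Let $M:=\max f$, and for $0<r<M$ let $[\alpha_r,\beta_r]:=\{f\ge r\}$.

\medskip\noindent
\textbf{Claim.} \emph{If $\alpha_r-t\le s\le\beta_r+t$, then $g(s)\ge r$.}

\noindent
\textbf{Proof of Claim.} Let $x\in S$ and $c:=\ip{a_i}{x}$. The number $sc-t|c|$
equals $(s-t)c\le\beta_rc$ if $c\ge0$, and it equals $(s+t)c\le\alpha_rc$ if
$c<0$. Therefore
\begin{align*}
 \ip{x}{z+sa_i}-h_{w+te_i}(x)
 &=\ip{x}{z}-h_w(x)+sc-t|c|\\
 &\le\ip{x}{z}-h_w(x)+\max\{\alpha_rc,\beta_rc\}\\
 &\le\max\{\varphi_w(z+\alpha_ra_i),\,\varphi_w(z+\beta_ra_i)\}\le-\ln r.
\end{align*}
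Maximizing over $x\in S$ proves the claim. \hfill$\diamond$

\medskip
So $\{g\ge r\}$ has measure at least $\beta_r-\alpha_r+2t$; this is trivially
true when that number is negative. Integrating over $r$ and using
\eqref{eq:onevar} gives
\[
 \int_\setR g\;\ge\;\int_0^M(\beta_r-\alpha_r+2t)\,dr
 \;=\;\int_\setR f+t\int_\setR|f'|.
\]
For almost every $(z,s)$ we have
$|f'(s)|=|\ip{a_i}{\nabla\varphi_w(y)}|\,e^{-\varphi_w(y)}$ at $y=z+sa_i$. We
multiply the last inequality by the Jacobian $\|a_i\|_2$ and integrate over
$z\in a_i^\perp$. By Fubini's theorem the result is
$\Phi(w+te_i)\ge\Phi(w)+t\,p_i(w)\Phi(w)$. Finally $p_i(w)>0$, because
$\int|f'|=2M>0$ on every line.
\end{proof}

\subsection{What a large potential certifies}

Next comes property (II). This is where the dimension enters.

\begin{lemma}\label{lem:size}
Let $w\in\setR^m$, $\ell:=\min_Sh_w$ and $u:=\max_Sh_w$. Then
\[
 \Phi(w)\le3^n\,e^{(2\ell+u)/3}\,\Phi(\mathbf 0).
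\]
\end{lemma}

\begin{proof}
Fix $y\in\setR^n$. Since $h_w\le u$ on $S$, we have
$\varphi_w(y)\ge\varphi_{\mathbf 0}(y)-u$. Since $h_w$ is even, it attains its
minimum on $S$ at a point $x$ with $\ip{x}{y}\ge0$, and so
$\varphi_w(y)\ge-\ell$. Averaging these two bounds with weights $\frac13$ and
$\frac23$ gives
\[
 \varphi_w(y)\ge\varphi_{\mathbf 0}(y/3)-\frac{2\ell+u}{3}.
\]
It remains to note that
$\int e^{-\varphi_{\mathbf 0}(y/3)}\,dy=3^n\Phi(\mathbf 0)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta:=\eps/6$ and $N:=\lceil40n/\eps^2\rceil$, so that
$N\delta^2\ge\frac{10}{9}n\ge n\ln3$. We start with $w:=\mathbf 0$ and repeat
the following step $N$ times. The vectors $p(w)$ and $p(-w)$ from
Lemma~\ref{lem:step} both have sum $1$, so there is an index $i$ with
$p_i(w)\ge p_i(-w)$. For $t:=\delta/p_i(w)>0$ that lemma gives
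\[
 \Phi(w+te_i)\ge(1+\delta)\,\Phi(w)
 \qquad\text{and}\qquad
 \Phi(-w-te_i)\ge(1-\delta)\,\Phi(-w),
\]
and we replace $w$ by $w+te_i$.

The final vector $w$ is nonnegative, has at most $N$ nonzero entries, and
satisfies $\Phi(\pm w)\ge(1\pm\delta)^N\Phi(\mathbf 0)$. Let $\ell:=\min_Sh_w$
and $u:=\max_Sh_w$; then $h_{-w}$ has minimum $-u$ and maximum $-\ell$ on $S$.
We apply Lemma~\ref{lem:size} to $w$ and to $-w$ and take logarithms. As
$\ln(1\pm\delta)\ge\pm\delta-\delta^2$ for $0\le\delta\le\frac12$, this yields
\begin{align}
 \frac{2\ell+u}{3}&\ge N\ln(1+\delta)-n\ln3\ge N\delta(1-2\delta),
   \label{eq:lower}\\
 -\frac{\ell+2u}{3}&\ge N\ln(1-\delta)-n\ln3\ge-N\delta(1+2\delta).
   \label{eq:upper}
\end{align}
Adding twice \eqref{eq:lower} to \eqref{eq:upper} gives
$\ell\ge N\delta(1-6\delta)$. Adding twice \eqref{eq:upper} to \eqref{eq:lower}
gives $u\le N\delta(1+6\delta)$. Hence $D:=\mathrm{diag}(w)/(N\delta)$ satisfies
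\[
 1-\eps\le\|DAx\|_1=\frac{h_w(x)}{N\delta}\le1+\eps\quad\forall x\in S,
\]
and the theorem follows by homogeneity.
\end{proof}

The whole construction fits in a few lines:
\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textsc{Greedy $\ell_1$ Sparsification}\vspace{1mm}\hrule\vspace{2mm}
(1) Set $w:=\mathbf 0$, $\delta:=\eps/6$ and $N:=\lceil40n/\eps^2\rceil$.\\
(2) REPEAT $N$ times:\\
\hspace*{2em}(3) Pick $i$ with $p_i(w)\ge p_i(-w)$ and increase $w_i$ by
$\delta/p_i(w)$.\\
(4) Return $D:=\mathrm{diag}(w)/(N\delta)$.
\end{minipage}}
\end{center}

\begin{proof}[Proof of Corollaries~\ref{cor:zonotope} and~\ref{cor:banach}]
Compact convex sets are nested exactly when their support functions are ordered.
So $Z':=\sum_iD_{ii}[-a_i,a_i]$ proves Corollary~\ref{cor:zonotope}.

For Corollary~\ref{cor:banach}, let $X\subseteq\ell_1$ have dimension $n$ and
put $\eta:=\eps/5$. The unit sphere of $X$ is compact, so for some $m$ the first
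$m$ coordinates carry at least a $1-\eta$ fraction of the norm of every vector
in $X$. Truncate to these coordinates and apply Theorem~\ref{thm:main} with
error $\eta$. This embeds $X$ into $\ell_1^N$, where $N=\lceil40n/\eta^2\rceil$,
with distortion at most $(1+\eta)/(1-\eta)^2\le1+5\eta=1+\eps$.
\end{proof}

\begin{remark*}
Reis and Rothvoss also show that a sparsifier with $O(\frac n{\eps^2})$ rows can
be found in randomized time $2^m$ times a polynomial in the input length. For
rational input this follows from Theorem~\ref{thm:main}, even deterministically.
If $m\le4N$, keep all rows. Otherwise try every support of size $N$. It is
enough to impose $1-\eps\le h_w(x)\le1+\eps$ for $x\in V$. Each such $x$ is
orthogonal to $n-1$ independent rows, so $|V|\le2\binom m{n-1}$. Each support
thus gives a linear program in $w\ge0$, which the ellipsoid method~\cite{GLS88}
solves with polynomially many passes over $V$. As $N<m/4$ and $n<m/160$, the
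total time is a polynomial times
$\binom mN\binom m{n-1}\le2^{(H(1/4)+H(1/160))m}\le2^m$, where $H$ is the binary
entropy function.
\end{remark*}

\end{document}
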